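# Adiabatic theorems by orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three general adiabatic theorems in Abou Salem's thesis: the isothermal theorem, the gapless theorem in operator norm on which it rests, and the $O(1/\tau)$ theorem for non-normal generators. The tools are Duhamel's formula, Gronwall's inequality and the projection theorem in Hilbert space. In the gapless case we do not construct an approximate solution of the commutator equation. One exists because Kato's generator $[P',P]$ is Hilbert–Schmidt orthogonal to the cokernel of the commutator map.

## 1. Introduction

### The theorems

The thesis [A] bases its treatment of quasi-static processes on three theorems. Let $U_\tau$ be the evolution with time scale $\tau$, and let $V_\tau$ be the adiabatic evolution of a family of projections $P(s)$.

- **Theorem 7.2 of [A].** Suppose the generators are self-adjoint and $P(s)$ is a finite-rank spectral eigenprojection for almost every $s$. No gap or semiboundedness is assumed. Then $V_\tau$ intertwines the $P(s)$, and $\|U_\tau-V_\tau\|\to0$ uniformly in both times.
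- **Theorem 7.3 of [A], the isothermal theorem** (also in [AF]). A slowly driven system that starts in equilibrium follows the instantaneous equilibrium vector in norm.
- **Theorem 8.2 of [A]** (also in [A07]). Suppose the generators generate contraction semigroups and $P(s)$ belongs to an isolated simple eigenvalue. Then $V_\tau$ intertwines the $P(s)$, and $\|U_\tau-V_\tau\|=O(1/\tau)$.

We take these as the main result of [A] and prove all three at full strength. We do not revisit the spectral analysis of particular reservoir models, which [A] uses for return to equilibrium, for applications of Theorem 8.2 and for periodic driving.

### Previous proofs

Kato [K50] introduced the adiabatic evolution and the integration by parts that reduces the problem to a commutator equation; see also [ASY]. With a gap, that equation has an exact solution. The gapless theorem is due to Avron and Elgart [AE]. Bornemann [B] treated discrete eigenvalues with crossings by a weak-convergence method.

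The simplest gapless proof known to me is Teufel's [T], which [A] follows. After the integration by parts, it has four further steps.

1. Build an approximate solution $X_\varepsilon$ from the resolvents at $\lambda(s)\pm i\varepsilon$.
2. Differentiate these resolvents along the eigenvalue curve, and prove $\|X_\varepsilon\|=O(\varepsilon^{-1})$ and $\|X_\varepsilon'\|=O(\varepsilon^{-2})$.
3. Show that the remainder tends to zero, using spectral measures, finite rank and dominated convergence.
4. Balance $\varepsilon$ against $\tau$.

Avron, Fraas, Graf and Grech [AFGG] and Schmid [S1, S2] extended the gapless theorem to dissipative generators on Banach spaces. Schmid's operator-norm theorem again uses an explicit approximate solution, together with a resolvent estimate along a ray ending at the eigenvalue.

### What is new

All four steps are replaced by the identity
$$\operatorname{Tr}\bigl(W[P',P]\bigr)=0\qquad\text{if } WP=PW$$
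and the fact that $\overline{\operatorname{Ran}\delta}=(\ker\delta^*)^\perp$ for a bounded operator $\delta$. The resolvent is used at one fixed point only. The gapless proof needs no spectral measure and never mentions the eigenvalue. It therefore applies unchanged to non-normal generators, and to arbitrary spectral projections with compact derivative.

The gapped theorem follows from the same inequality in a few lines. There the idea is Kato's. The gain is only that working with one bounded resolvent removes the contour integrals and the differentiation of resolvents along them.

The density argument is modelled on F. Riesz's proof of von Neumann's mean ergodic theorem. The orthogonality is a dual form of Bornemann's idea that weak limits of the state commute with the Hamiltonian. The argument of Section 2 extends the "adiabatic invariants" estimate of [AFGG] from the range of the generator to its closure.

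### Conventions

$\mathcal H$ is a complex Hilbert space, with inner product linear in the second argument. We rescale the time interval to $I=[0,1]$, and write $\|\cdot\|_\infty$ for the supremum of the norm over $I$.

A family of vectors or bounded operators is *regular* if it is norm differentiable on $I$ with bounded derivative. Sums, products and inverses of regular families are regular.

## 2. The isothermal theorem

This case has a direct proof, which shows the idea and does not need $V_\tau$.

**Theorem 1.** *Let $L(s)$ be self-adjoint, with $R(s)=(1+iL(s))^{-1}$ regular. Let $\Omega(s)$ be a $C^1$ family of unit vectors with $L\Omega=0$ and $\langle\Omega,\Omega'\rangle=0$. Assume $\ker L(s)=\mathbb C\,\Omega(s)$ for almost every $s$. If $i\psi_\tau'=\tau L\psi_\tau$ and $\psi_\tau(0)=\Omega(0)$, then $\|\psi_\tau-\Omega\|_\infty\to0$ as $\tau\to\infty$.*

**Proof.** We have $\|\psi_\tau\|=1$. Since $L\Omega=0$, we also have $\langle\Omega,\psi_\tau\rangle'=\langle\Omega',\psi_\tau\rangle$. Hence
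$$\|\psi_\tau(t)-\Omega(t)\|^2=-2\operatorname{Re}\int_0^t\langle\Omega',\psi_\tau\rangle\,ds .$$

For $f\in C^1(I;\mathcal H)$, the identity $iLR=1-R$ gives
$$\langle Rf,\psi_\tau\rangle'=\langle (Rf)',\psi_\tau\rangle+\tau\langle(1-R)f,\psi_\tau\rangle .$$
So $\int_0^t\langle(1-R)f,\psi_\tau\rangle\,ds=O(1/\tau)$ uniformly in $t$, and
$$\limsup_{\tau\to\infty}\|\psi_\tau-\Omega\|_\infty^2\le 2\,\|\Omega'-(1-R)f\|_{L^2(I;\mathcal H)} .$$

Regard $1-R$ as a bounded operator on $L^2(I;\mathcal H)$. The kernel of its adjoint consists of the functions $g$ with $g(s)\in\ker L(s)$ almost everywhere. All of these are orthogonal to $\Omega'$. Thus $\Omega'\in\overline{\operatorname{Ran}(1-R)}$. Since $C^1$ is dense in $L^2$, the right side can be made arbitrarily small. ∎

## 3. The general theorem

Let $\Gamma(s)$ be operators on a common dense domain $D$. A *propagator* for $\Gamma$ is a strongly continuous family of bounded operators $E(t,s)$, $0\le s\le t\le1$, such that
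$$E(s,s)=1,\qquad E(t,r)E(r,s)=E(t,s),\qquad E(t,s)D\subset D,$$
and $\partial_tE(t,s)\psi=\Gamma(t)E(t,s)\psi$ for $\psi\in D$.

The theorems of [A] are statements about such propagators. Their existence for each fixed $\tau$ is a separate, classical matter [K53; RS, Theorem X.70]. We use only the definition.

**Standing assumptions.**

- $G(s)$ are closed operators on a common dense domain $D$, and $R(s)=(1-G(s))^{-1}$ exists and is regular.
- $P(s)$ is a norm-$C^1$ family of bounded projections, not necessarily orthogonal, with $P(s)R(s)=R(s)P(s)$. Put $K=[P',P]$.
- $U_\tau$ and $V_\tau$ are propagators for $\tau G$ and $\tau G+K$, and $\|U_\tau(t,s)\|\le M$ for all $\tau>0$ and $s\le t$.

Write
$$\Delta(\tau)=\sup_{s\le t}\|U_\tau(t,s)-V_\tau(t,s)\| .$$

**Theorem 2.**

**(i)** *$P(t)V_\tau(t,s)=V_\tau(t,s)P(s)$.*

**(ii)** *Suppose that $P'(s)$ is compact for all $s$, and that*

> **(C)** *for almost every $s$, each Hilbert–Schmidt operator that commutes with $R(s)$ also commutes with $P(s)$.*

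*Then $\Delta(\tau)\to0$ as $\tau\to\infty$.*

**(iii)** *Suppose that $P'$ is regular, and that $P(s)$ is the Riesz projection of an isolated semisimple eigenvalue $\lambda(s)$ of $G(s)$, with $\lambda\in C^1$. Then $\Delta(\tau)=O(1/\tau)$.*

## 4. Proof of Theorem 2

We use Duhamel's formula in the following form. If $E$ is a propagator for $\Gamma$, $x:[s,t]\to D$ is differentiable in $\mathcal H$, and $y=x'-\Gamma x$ is bounded, then
$$x(t)=E(t,s)x(s)+\int_s^tE(t,r)y(r)\,dr.\tag{1}$$
Indeed, the continuous function $r\mapsto E(t,r)x(r)$ has the bounded right derivative
$$\lim_{h\downarrow0}E(t,r+h)\,\frac{x(r+h)-E(r+h,r)x(r)}{h}=E(t,r)y(r),$$
so it is Lipschitz and is recovered by integrating this derivative.

Fix $s$ and a unit vector $\psi\in D$, and put $v(r)=V_\tau(r,s)\psi$.

### Intertwining

Differentiating $P^2=P$ gives $P'=P'P+PP'$ and $PP'P=0$. Hence $[K,P]=P'$. Since $P$ commutes with $R$, it preserves $D$ and commutes with $G$. Therefore
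$$(Pv)'-(\tau G+K)Pv=(P'-[K,P])v=0 .$$
Formula (1) with $E=V_\tau$ proves (i).

### One inequality

Since $v'-\tau Gv=Kv$, formula (1) with $E=U_\tau$ and Gronwall's inequality give
$$\|v(r)\|\le N:=Me^{M\|K\|_\infty}.$$

Let $Y$ be any norm-continuous family for which $X=RYR$ is regular. Then $X$ maps into $D$. Also $GR=R-1$, and $RG=R-1$ on $D$. So on $D$,
$$[G,X]=(R-1)YR-RY(R-1)=[R,Y].$$
For $x=(1+X/\tau)v$ we obtain
$$x'-\tau Gx=\bigl(K-[R,Y]\bigr)v+\tau^{-1}(X'+XK)v .$$
Apply (1) with $E=U_\tau$, and use $\|x-v\|\le N\|X\|_\infty/\tau$ at both endpoints. This gives
$$\Delta(\tau)\le C\left(\int_0^1\bigl\|K-[R,Y]\bigr\|\,dr+\frac{\|X\|_\infty+\|X'\|_\infty}{\tau}\right),\tag{2}$$
where $C=MN(2+\|K\|_\infty)$.

### Without a gap

By (2), it suffices to find regular families $Y$ that make the integral arbitrarily small.

Let $\mathfrak S_2$ be the Hilbert–Schmidt class. On the Hilbert space $\mathcal E=L^2(I;\mathfrak S_2)$, consider the bounded operator $\delta Y=[R,Y]$. Its adjoint is $\delta^*Z=[R^*,Z]$.

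Let $Z\in\ker\delta^*$. For almost every $s$, the operator $Z(s)^*$ commutes with $R(s)$, and hence with $P(s)$ by (C). So for every $B\in\mathcal E$,
$$\langle Z,[B,P]\rangle_{\mathcal E}=\int_0^1\operatorname{Tr}\bigl(Z^*[B,P]\bigr)\,ds=\int_0^1\operatorname{Tr}\bigl([P,Z^*]B\bigr)\,ds=0 .$$
Thus
$$[B,P]\in(\ker\delta^*)^\perp=\overline{\operatorname{Ran}\delta}=\overline{\delta\bigl(C^1(I;\mathfrak S_2)\bigr)}.\tag{3}$$

If $P$ has finite rank, then $P'=P'P+PP'$ is continuous and of bounded rank, so $P'\in\mathcal E$. Take $B=P'$ in (3). Since $\int_0^1\|\cdot\|\,ds\le\|\cdot\|_{\mathcal E}$, this proves (ii) for finite rank, which is the case treated in [A].

In general, $\{P'(s):s\in I\}$ is a compact set of compact operators. So $\|P'-FP'\|_\infty$ is as small as we like for a suitable finite-rank orthogonal projection $F$. Taking $B=FP'$ in (3) proves (ii).

### With a gap

Put $\mu=(1-\lambda)^{-1}$, so that
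$$R-\mu=\mu\,(G-\lambda)R.\tag{4}$$
By hypothesis, $G-\lambda$ vanishes on $\operatorname{Ran}P$ and maps $D\cap\ker P$ bijectively onto $\ker P$. Hence $R-\mu$ vanishes on $\operatorname{Ran}P$ and is invertible on $\ker P$. The family $S=(R-\mu+P)^{-1}$ therefore exists, is regular, and satisfies
$$(R-\mu)S=S(R-\mu)=1-P .$$
For the regular family $Y=SP'P+PP'S$ we get
$$[R,Y]=[R-\mu,Y]=(1-P)P'P-PP'(1-P)=K .$$
The integral in (2) vanishes, which proves (iii). ∎

## 5. The hypotheses of the thesis

We read "differentiable" in [A] as including boundedness of the derivative on the compact interval. The proofs in [A] use the same convention when they bound $\dot X_\epsilon$ and $\dot X$. Remark 1 below shows that this reading of (H7.2) is not actually needed.

### Theorem 7.2

Hypotheses (H7.1)–(H7.3) say the following.

- The $L(s)$ are self-adjoint on a common domain.
- The resolvent $(L-i)^{-1}$ is differentiable, and $L\,\frac{d}{ds}(L-i)^{-1}$ is uniformly bounded.
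- $P$ is a $C^2$ family of finite-rank projections with $LP=\lambda P$, and $P(s)$ is the spectral projection for $\lambda(s)$ for almost every $s$.

Take $G=-iL$. Then $R=-i(L-i)^{-1}$ and $M=1$. The identities $PR=RP$ and $P=P^*$ hold almost everywhere, hence everywhere by continuity.

Let $\mu=(1+i\lambda)^{-1}$. For almost every $s$, identity (4) applied to the eigenvalue $-i\lambda$ gives
$$\operatorname{Ran}P=\ker(R-\mu),\qquad \ker P=\overline{\operatorname{Ran}(R-\mu)} .$$
A bounded operator commuting with $R$ preserves both subspaces, so it commutes with $P$. This is (C).

Parts (i) and (ii) of Theorem 2 now give both assertions of Theorem 7.2 for $s\le t$. Both propagators are unitary, so the other time ordering follows by taking adjoints.

### Theorem 7.3

Here, in addition, $\ker L(s)$ is spanned by the equilibrium vector $\Omega(s)$, and $P(s)=|\Omega(s)\rangle\langle\Omega(s)|$. The system starts in $\Omega(0)$.

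Equilibrium vectors are taken in the natural positive cone, which fixes their phases so that $\langle\Omega(s),\Omega(r)\rangle\ge0$. Hence, for $s$ near $r$,
$$\Omega(s)=\frac{P(s)\Omega(r)}{\|P(s)\Omega(r)\|}.$$
So $\Omega$ is $C^1$ and $\langle\Omega,\Omega'\rangle$ is real. Since $\|\Omega\|=1$, it follows that $\langle\Omega,\Omega'\rangle=0$.

Theorem 1 now gives Theorem 7.3. The assumption in (H7.4) that the rest of the spectrum is continuous is not needed.

### Theorem 8.2

Hypotheses (H8.1)–(H8.5) include the following.

- The operators $-A(s)$ generate contraction semigroups and have a common domain.
- The resolvent $(1+A)^{-1}$ is differentiable.
- $\lambda\in C^1$ is an isolated simple eigenvalue of $A$, with a twice differentiable Riesz projection.

Take $G=-A$, with eigenvalue $-\lambda$. Dissipativity gives $\frac{d}{dt}\|U_\tau(t,s)\psi\|^2\le0$ for $\psi\in D$, so $M=1$. The adiabatic generator in [A] is $A-\tau^{-1}[P',P]$, whose evolution is our $V_\tau$. Parts (i) and (iii) of Theorem 2 give both assertions of Theorem 8.2, uniformly in the initial time as well.

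## 6. Remarks

**1. The literal form of (H7.2) suffices.** Suppose only that $R=(1+iL)^{-1}$ is differentiable and $LR'$ is uniformly bounded. Put
$$T=R^*R=RR^*=\tfrac12(R+R^*).$$
Since $R^*R'=R'+iR^*LR'$, we have
$$T'=2\operatorname{Re}(R^*R')=2T'+2\operatorname{Re}(iR^*LR').$$
So $\|T'\|\le2\|LR'\|$, and $T$ is regular.

In the two gapless proofs, use only test functions $f=R^*f_0$ and $Y=R^*Y_0R^*$, with $f_0$ and $Y_0$ of class $C^1$. Then $Rf=Tf_0$ and $RYR=TY_0T$ are regular. These test functions are still dense, because the adjoint maps $g\mapsto Rg$ and $Z\mapsto RZR$ are injective. Nothing else changes.

**2. Other projections satisfying (C).** Any spectral projection of a self-adjoint $L(s)$ satisfies (C), by the spectral theorem. So Theorem 2(ii) covers a band of continuous spectrum that touches the rest of the spectrum, provided $P'$ is compact. I have not found this case in the literature.

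Condition (C) also holds if, for almost every $s$ and some $\lambda$ and $m$ depending on $s$,
$$\operatorname{Ran}P=\ker(G-\lambda)^m,\qquad\ker P=\overline{\operatorname{Ran}(G-\lambda)^m}.$$
Indeed, a bounded operator commuting with $R$ commutes with $G$ and preserves both subspaces. These are the weakly associated projections of [S1]. Under our standing assumptions, the finite-rank theorem for them needs no resolvent estimate and no regularity of $\lambda$. The results of [S1] remain more general in other respects, since they allow Banach spaces and weaker regularity in time.

**3. Compactness cannot be dropped from (ii).** Let $p(s)$ be a smooth family of rank-one orthogonal projections on $\mathbb C^2$ with $p(1)p(0)=0$. On $\bigoplus_{n\ge1}\mathbb C^2$, put
$$P=\bigoplus_n p,\qquad L=\bigoplus_n\frac{1-p}{n}.$$
Then $P$ is the projection onto $\ker L$, so (C) holds. On the $n$th block, $\|U_\tau(1,0)-1\|\le\tau/n$. On the same block, $V_\tau(1,0)$ sends a unit vector in $\operatorname{Ran}p(0)$ to an orthogonal unit vector. Letting $n\to\infty$ gives $\Delta(\tau)\ge\sqrt2$ for every $\tau$.
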